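\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Shape-restricted LSEs with two moments]{Shape-restricted least squares with two moments: a level-set perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Wellner proved that the isotonic and convex least squares estimators (LSEs) satisfy an oracle inequality in random design when the errors have an $L_{2,1}$ moment, even inside a misspecified additive model. We give an elementary proof. A convex function is a constant plus two nonnegative monotone functions, with $L_2$ norms controlled by its own, and the level sets of a monotone function are nested intervals. So L\'evy's inequality for partial sums can replace entropy bounds, multiplier inequalities and peeling. The proof needs only a finite variance, and it reduces the factor $\log^2 n$ in the oracle inequality to $\log(2+n/m)$. We also give short proofs of Han and Wellner's upper and lower bounds for general LSEs in terms of localized envelopes.
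\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Consider the random design regression model
\begin{align}\label{model}
Y_i=f_0(X_i)+\xi_i,\qquad 1\le i\le n.
\end{align}
Throughout, the covariates are i.i.d.\ with law $P$. The errors are i.i.d., independent of the covariates, and satisfy $\E\xi_1=0$ and $\E\xi_1^2\le\sigma^2<\infty$. A \emph{least squares estimator} (LSE) over a class $\cF$ is a minimizer $\hat f_n$ of $\sum_i(Y_i-f(X_i))^2$ over $f\in\cF$.

Zhang \cite{Z} showed that two moments suffice for the isotonic LSE to adapt to simple signals in fixed design; see also \cite{CGS}. His argument starts from the min-max formula for that estimator. Convex regression has no such formula, and its adaptation theory was first developed for (sub-)Gaussian errors \cite{Be,CGS,GS}. Han and Wellner \cite{HW} removed this restriction.

\begin{theoremA}[{\cite[Theorem 3]{HW}}]
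Let $P$ be uniform on the unit interval, and let $\cF$ consist of the nondecreasing (resp.\ convex) functions. Assume that $f_0$ is bounded and that $\|\xi_1\|_{2,1}\equiv\int_0^\infty\Prob(|\xi_1|>t)^{1/2}\,dt<\infty$. Let $f_0^*$ be the $L_2(P)$ projection of $f_0$ on $\cF$. With probability at least $1-\delta$,
\[
\|\hat f_n-f_0^*\|_{L_2(P)}^2\le c\inf_{m,\,f_m}\Big(\|f_m-f_0^*\|_{L_2(P)}^2+\frac mn\log^2n\Big).
\]
Here $f_m\in\cF$ is piecewise constant (resp.\ affine) with at most $m$ pieces, and $c$ depends only on $\delta$, $\|\xi_1\|_{2,1}$ and $\|f_0\|_\infty$.
\end{theoremA}

They extended this to additive models \cite[Theorem 4]{HW}. Their proof combines a multiplier inequality from \cite{HW2}, an entropy bound for VC-major classes, the Koltchinskii--Pollard inequality, the contraction principle and peeling. It also needs a boundary analysis based on the characterization of the convex LSE in \cite{GJW}. This is far more machinery than Zhang's argument uses.

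\begin{question}
Can Theorem A be derived from a maximal inequality for partial sums, without a formula for the estimator?
\end{question}

Our main contribution is a proof of this kind. The obstacle is that a sublevel set of a convex function can be any interval, and a short interval around one large error carries too much noise. We avoid such intervals by measuring levels upward from the minimum of the function. Each superlevel set then consists of at most two intervals, each attached to an end of the domain. Convexity ensures that subtracting the minimum costs only a constant factor in $L_2$. What remains are partial sums started at fixed points.

Han and Wellner also determined the rate of a general LSE from the size of its localized envelopes \cite[Theorems 1 and 2]{HW}. Our second contribution is a short proof of both bounds. Theorems 1--4 below thus imply the theorems with the same numbers in \cite{HW}. No result of \cite{HW} or \cite{HW2} is used.

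Several ingredients have earlier sources. The plan of first bounding $\hat f_n$ uniformly and then recentering at a piecewise simple function is from \cite{HW}, as is the design ratio $\rho$ in Lemma \ref{lem:trim}. Integration over level sets is the classical way to treat VC-major classes \cite[Section 2.6]{VW}, \cite{Ba16}. Bellec \cite{Be} splits a convex sequence at its minimum, and handles the unknown location by Gaussian concentration and a union bound. Guntuboyina and Sen \cite{GS} bound convex functions pointwise by their $L_2$ norm, and use partitions that refine towards the endpoints in their entropy calculations. Bounding a convex LSE by comparison with a perturbed fit is familiar from \cite{DFJ,GJW}.

Among later works, the closest is that of Kuchibhotla and Patra \cite{KP}. They develop a new peeling theorem and prove the envelope upper bound under two moments, even for heteroscedastic errors. The moment condition in our Theorem \ref{thm:upper} is therefore theirs. Oracle inequalities for monotone regression with errors that depend on the covariates appear in \cite{TZK}. Baraud \cite{Ba26} bounds the fixed design $\ell_1$ risk of the isotonic LSE under $p\in[1,2]$ moments. We are not aware of an earlier entropy-free proof of the convex case of Theorem A.

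\subsection{Notation}
We write $\|\cdot\|$ for the $L_2(P)$ norm, $|I|$ for the length of an interval, and $\cN$ for covering numbers. The empirical measure is $\Prob_n$, and $P$ also denotes the law of a whole observation. The $\epsilon_i$ are i.i.d.\ random signs, independent of the data. The symbol $\lesssim$ hides an absolute constant, except in Sections \ref{sec:oracle} and \ref{sec:dev}, where the constant may depend on the parameters $\sigma,B,\kappa$ of Theorem \ref{thm:add}. As in \cite{HW}, the abstract classes ($\cF$ in Section \ref{sec:env}, and $\cH$) are taken countable, so that suprema are measurable.

\subsection{Organization}
We state the envelope bounds in Section \ref{sec:env} and the oracle inequalities in Section \ref{sec:shape}. Section \ref{sec:proofs} proves them, using two propositions that are established in Section \ref{sec:tech}. The proof of the oracle inequalities does not depend on the envelope bounds.

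\section{Convergence rate of the LSE: envelope bounds}\label{sec:env}

Let $f_0\in\cF$ and $\cF_0(\delta)\equiv\{g\in\cF-f_0:\|g\|\le\delta\}$. Let $F_0(\delta)$ be an envelope of $\cF_0(\delta)$. We use the growth condition
\begin{align}\label{growth}
\|F_0(\delta)\|\le c\,\delta^\gamma\quad\text{for all }\delta>0,
\end{align}
and the entropy condition
\begin{align}\label{entropy}
J\equiv\sup_{\delta>0}\int_0^1\sup_Q\sqrt{1+\log\cN\big(\eta\|F_0(\delta)\|_{L_2(Q)},\cF_0(\delta),L_2(Q)\big)}\,d\eta<\infty,
\end{align}
where $Q$ runs over finitely supported probability measures. Condition \eqref{entropy} holds if $\cF-f_0$ is VC-subgraph \cite[Theorem 2.6.7]{VW}. It also holds for the uniform VC-type classes of \cite[Remark 2]{HW}.

\begin{theorem}\label{thm:upper}
Assume \eqref{growth} with $\gamma\in[0,1]$, and \eqref{entropy}. Put $\delta_n\equiv n^{-1/(2(2-\gamma))}$. For all $b,t>0$,
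\[
\Prob\big(\|\hat f_n-f_0\|>t\delta_n,\ \|\hat f_n-f_0\|_\infty\le b\big)\lesssim c^2J^2(\sigma+b)^2\,t^{-(4-2\gamma)}.
\]
Consequently $\|\hat f_n-f_0\|=O_P(\delta_n)$ if $\|\hat f_n-f_0\|_\infty=O_P(1)$, and $\E\|\hat f_n-f_0\|=O(\delta_n)$ if $\cF-f_0$ is uniformly bounded.
\end{theorem}

The exponent in $\delta_n$ is sharp.

\begin{theorem}\label{thm:lower}
Let $P$ be uniform on $[0,1]$ and let $\gamma\in(0,1]$. There is a VC-subgraph class of indicators, containing $f_0=0$ and satisfying \eqref{growth}, with the following property. Let $q>2$, and let $\xi_1$ be symmetric with $\Prob(|\xi_1|>t)=t^{-q}$ for $t\ge1$. Then, with probability at least an absolute constant $p>0$, every LSE satisfies
\[
\|\hat f_n-f_0\|\ge c_{q,\gamma}\,n^{-\beta(q)},\qquad \beta(q)\equiv\frac1{2\gamma}\Big(1-\frac{2(1-\gamma)}{q-\gamma}\Big),
\]
where $c_{q,\gamma}>0$ does not depend on $n$.
\end{theorem}

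\begin{remark}
As $q\downarrow2$, $\beta(q)\to1/(2(2-\gamma))$. Taking $q$ close to $2$ therefore gives \cite[Theorem 2]{HW}. The errors there are only required to have a moment of order slightly below two. Here they have more than two moments, so Theorem \ref{thm:upper} applies to them as well.
\end{remark}

\section{Shape-restricted regression}\label{sec:shape}

\subsection{The isotonic and convex models}
Let $P$ be uniform on $(0,1)$ and let $n\ge2$. The isotonic (resp.\ convex) model $\cF$ consists of all nondecreasing (resp.\ convex) real functions on $(0,1)$. Following \cite{HW}, we use the \emph{canonical} LSE. In the isotonic model it is a step function taking only the fitted values. In the convex model it interpolates the fitted values linearly, and its first and last segments are continued to the boundary.

Let $f_0^*$ be the projection of $f_0$ on the closed convex cone $\cF\cap L_2(P)$. Let $\cG_m$ consist of the functions that are constant (resp.\ affine) on each member of some partition of $(0,1)$ into at most $m$ intervals. We do not require $\cG_m\subset\cF$.

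\begin{theorem}\label{thm:shape}
Let $\cF$ be the isotonic or the convex model, and let $\|f_0\|_\infty\le B$ in \eqref{model}. For each $\delta\in(0,1)$ there is $c=c(\delta,\sigma,B)$ such that, with probability at least $1-\delta$,
\begin{align}\label{oracle}
\|\hat f_n-f_0^*\|^2\le c\inf_{m\ge1}\Big(\inf_{f_m\in\cG_m}\|f_m-f_0^*\|^2+\frac mn\log\Big(2+\frac nm\Big)\Big).
\end{align}
\end{theorem}

\begin{remark}
Theorem A follows, because $(\E\xi_1^2)^{1/2}\le\|\xi_1\|_{2,1}$ and $\log(2+n/m)\lesssim\log^2n$. The remainder in \eqref{oracle} has the order known for fixed design and Gaussian errors \cite{Be}.
\end{remark}

\subsection{The additive model}
Now let $(X_i,Z_i)$ be i.i.d.\ uniform on the unit square, and let
\[
Y_i=\phi_0(X_i,Z_i)+\xi_i.
\]
The function $\phi_0$ need not be additive. Let $(\hat f_n,\hat h_n)$ minimize $\sum_i(Y_i-f(X_i)-h(Z_i))^2$ over $\cF\times\cH$, with $\hat f_n$ canonical. Put $f_0(x)\equiv\int_0^1\phi_0(x,z)\,dz$, and define $f_0^*$ as before.

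\begin{theorem}\label{thm:add}
Let $\cF$ be the isotonic or the convex model, and let $\|\phi_0\|_\infty\le B$. Suppose that $\int_0^1h=0$ and $\|h\|_\infty\le2B$ for all $h\in\cH$, and that
\begin{align}\label{condH}
\E\sup_{h\in\cH}\Big|\sum_{i=1}^n\epsilon_ia_ih(Z_i)\Big|^2\le\kappa^2\sum_{i=1}^na_i^2\quad\text{for all }a\in\R^n.
\end{align}
Then \eqref{oracle} holds with probability at least $1-\delta$, where $c=c(\delta,\sigma,B,\kappa)$.
\end{theorem}

\begin{remark}
In place of \eqref{condH}, \cite[Theorem 4]{HW} assumes $\log\cN(\eta,\cH,L_\infty)\le C\eta^{-\alpha}$ for some $\alpha\in(0,2)$. This implies \eqref{condH} with $\kappa$ independent of $n$. Indeed, given the $Z_i$, the map $h\mapsto(a_ih(Z_i))_i$ is Lipschitz from $L_\infty$ to Euclidean space with constant $(\sum_ia_i^2)^{1/2}$, so Dudley's bound \eqref{dudley} applies.
\end{remark}

\subsection{Proof strategy}
Theorem \ref{thm:shape} is the case $\cH=\{0\}$, $\phi_0=f_0$ of Theorem \ref{thm:add}, so one proof serves for both.

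\textbf{(Step 1)} Both $f_0^*$ and $\hat f_n$ are bounded. If either were very large at an endpoint, cutting it off by a line would improve the fit (Proposition \ref{prop:bdd}).

\textbf{(Step 2)} On each piece of $f_m$, the function $g=\hat f_n-f_m$ is monotone or convex. We bound the empirical process at all such $g$ simultaneously, by a single random variable times $\|g\|+\sqrt{m/n}$ (Proposition \ref{prop:dev}). This bound holds at every scale, so no peeling is needed. The theorem then reduces to a quadratic inequality for $\|g\|$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}
We quote three textbook inequalities. The first is symmetrization \cite[Lemma 2.3.1]{VW}: for i.i.d.\ $U_i$ and a class of integrable functions $\psi$,
\begin{align}\label{symm}
\E\sup_\psi|(\Prob_n-P)\psi|^2\le4\,\E\sup_\psi\Big|\frac1n\sum_{i=1}^n\epsilon_i\psi(U_i)\Big|^2.
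\end{align}
The second is L\'evy's inequality \cite[Proposition 2.3]{LT}: for vectors $v_i$ in a normed space $E$,
\begin{align}\label{levy}
\E\max_{k\le n}\Big\|\sum_{i\le k}\epsilon_iv_i\Big\|_E^2\le2\,\E\Big\|\sum_{i\le n}\epsilon_iv_i\Big\|_E^2.
\end{align}
The third is Dudley's bound \cite[Section 2.2]{VW}: if $\Theta\subset\R^n$ lies in the Euclidean ball of radius $r$ about $0$, then
\begin{align}\label{dudley}
\Big(\E\sup_{\theta\in\Theta}\Big|\sum_i\epsilon_i\theta_i\Big|^2\Big)^{1/2}\lesssim r\int_0^1\sqrt{1+\log\cN(\eta r,\Theta,\ell_2)}\,d\eta.
\end{align}
We use \eqref{dudley} only where entropy is a hypothesis. It plays no part in Theorem \ref{thm:shape}.

\subsection{Proof of Theorem \ref{thm:upper}}
Since \eqref{entropy} is uniform in $Q$, the errors can be absorbed into $Q$. This change of measure is standard; compare \cite[Theorem 2.10.20]{VW}.

\begin{proof}
Put $\psi_g(x,\xi)\equiv2\xi g(x)-g(x)^2$ and
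\[
S(\delta)\equiv\sup\{|(\Prob_n-P)\psi_g|:g\in\cF_0(\delta),\ \|g\|_\infty\le b\}.
\]
Given the data, let $A_i\equiv2|\xi_i|+2b$, $a^2\equiv\sum_iA_i^2$ and $Q\equiv a^{-2}\sum_iA_i^2\delta_{X_i}$. For $g,g'$ bounded by $b$,
\[
|\psi_g-\psi_{g'}|(X_i,\xi_i)\le A_i|g-g'|(X_i).
\]
Hence the map $g\mapsto(\psi_g(X_i,\xi_i))_i$ is $a$-Lipschitz from $L_2(Q)$ to $\ell_2$ on such functions, and it sends $0$ to $0$. Apply \eqref{symm}, and then \eqref{dudley} with $r=a\|F_0(\delta)\|_{L_2(Q)}$. The integral in \eqref{dudley} is at most $2J$, so
\[
\E S(\delta)^2\lesssim\frac{J^2}{n^2}\,\E\sum_iA_i^2F_0(\delta)(X_i)^2\lesssim\frac{D\,\delta^{2\gamma}}n,\qquad D\equiv c^2J^2(\sigma+b)^2.
\]
The function $g=\hat f_n-f_0$ satisfies $\Prob_n\psi_g\ge0$ and $P\psi_g=-\|g\|^2$. If $\|g\|_\infty\le b$ and $\delta/2<\|g\|\le\delta$, it follows that $S(\delta)>\delta^2/4$. This has probability $\lesssim D/(n\delta^{4-2\gamma})$. Sum over $\delta=2^jt\delta_n$, $j\ge1$, and use $n\delta_n^{4-2\gamma}=1$ to get the tail bound. Since $4-2\gamma\ge2$, the two consequences follow.
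\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
In place of the tree of intervals and the stable errors of \cite{HW}, we use disjoint intervals and a single large error.

\begin{proof}
For $l\ge1$, cut $E_l\equiv(2^{-l},2^{1-l}]$ into $\lceil2^{l(1/\gamma-1)}\rceil$ equal intervals, called cells. Their length lies between $2^{-l/\gamma}/2$ and $2^{-l/\gamma}$. Let $\cF$ consist of $0$ and the indicators of all cells. It is VC-subgraph because the cells are disjoint. Every cell of length at most $\delta^2$ lies in $(0,4\delta^{2\gamma}]$, which gives \eqref{growth} with $c=2$.

Fitting $\one_I$ instead of $0$ lowers the sum of squares by
\[
G(I)\equiv\sum_i(2\xi_i-1)\one_I(X_i).
\]
Put $T\equiv n^{(1-\gamma)/(q-\gamma)}\in[1,n]$. We show that, with probability at least $p$, some cell has $G(I)\ge T/2$ while no short cell does.

Let $l$ be least with $2^{-l/\gamma}\le T/(40n)$. Then $2^{-l}\ge(T/n)^\gamma/80$. Call $i$ exceptional if $X_i\in E_l$ and $\xi_i>T$. This has probability $2^{-l}T^{-q}/2\in[1/(160n),1/2]$. So an exceptional index exists with probability at least $4p\equiv1-\exp(-1/160)$.

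Condition on the first exceptional index $i$ and on $(X_i,\xi_i)$, and let $I$ be the cell containing $X_i$. The conditional law of any other observation is at most twice its unconditional law. Since $\E|\xi_1|\le2$, the sum $\sum_{j\ne i}(2|\xi_j|+1)\one_I(X_j)$ has conditional mean at most $10n|I|\le T/4$. With conditional probability at least $1/2$ it is at most $T/2$, and then $G(I)\ge2T-1-T/2\ge T/2$. Thus $\Prob(\max_IG(I)\ge T/2)\ge2p$.

On the other hand, $G(I)\le2\sum_i\xi_i\one_I(X_i)$. With $\sigma^2=\E\xi_1^2$, Chebyshev's inequality gives
\[
\sum_{I:|I|\le\delta^2}\Prob\big(G(I)\ge T/2\big)\le\sum_{I:|I|\le\delta^2}\frac{16\sigma^2n|I|}{T^2}\le\frac{64\sigma^2n\delta^{2\gamma}}{T^2}.
\]
The right side equals $p$ for $\delta=(pT^2/(64\sigma^2n))^{1/(2\gamma)}=c_{q,\gamma}n^{-\beta(q)}$. Hence, with probability at least $p$, every LSE is the indicator of a cell longer than $\delta^2$, and has norm greater than $\delta$.
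\end{proof}

\subsection{Proof of Theorems \ref{thm:shape} and \ref{thm:add}}\label{sec:oracle}
From now on we assume the hypotheses of Theorem \ref{thm:add}. For bounded $g$ on $(0,1)$, define the random seminorm
\[
\Delta(g)\equiv\sup_{W\in\cW}\big|(\Prob_n-P)\big(Wg(X)\big)\big|,\qquad
\cW\equiv\{1\}\cup\{Y-f_0^*(X)-h(Z):h\in\cH\}.
\]

\begin{proposition}\label{prop:bdd}
We have $\|f_0^*\|_\infty\le10B$. For each $\delta\in(0,1)$ there is $K=K(\delta,\sigma,B)$ such that $\Prob(\|\hat f_n\|_\infty>K)\le\delta$ for all $n\ge2$.
\end{proposition}

\begin{proposition}\label{prop:dev}
Fix a partition of $(0,1)$ into $k$ intervals. There is a random variable $R\ge0$ with $\E R^2\lesssim\frac kn\log(2+\frac nk)$ such that, almost surely,
\[
\Delta(g)+\Delta(g^2)\lesssim bR\big(\|g\|+b\sqrt{k/n}\big)
\]
for all $b\ge1$ and all $g$ with $\|g\|_\infty\le b$ that are monotone or convex on each interval of the partition.
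\end{proposition}

Both are proved in Section \ref{sec:tech}. The only probabilistic input to Proposition \ref{prop:dev} is the following lemma.

\begin{lemma}\label{lem:moment}
For a fixed bounded function $e$ and a fixed interval $I\subset(0,1)$,
\[
\E\Delta(e)^2\lesssim\frac{\|e\|^2}n,\qquad\E\sup_{A\subset I}\Delta(\one_A)^2\lesssim\frac{|I|}n,
\]
where $A$ runs over the subintervals of $I$.
\end{lemma}

\begin{proof}
Let $\Delta^\circ(e)\equiv\sup_{W\in\cW}|n^{-1}\sum_i\epsilon_iW_ie(X_i)|$, where $W_i$ is the value of $W$ at the $i$th observation. By the triangle inequality we may treat the multipliers $1$, $Y-f_0^*(X)$ and $h(Z)$ separately. For the first two we compute a variance, using $\E[(Y-f_0^*(X))^2\mid X]\le\sigma^2+(11B)^2$. For the third we apply \eqref{condH} given the $X_i$, with $a_i=e(X_i)$. This yields $\E\Delta^\circ(e)^2\lesssim\|e\|^2/n$, and \eqref{symm} gives the first claim.

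For the second claim, apply \eqref{symm}, condition on the data, and list the observations with $X_i\in I$ in increasing order of $X_i$. A sum over $X_i\in A$ is a difference of two partial sums of this list. By \eqref{levy} in $\ell^\infty(\cW)$, the expectation in question is at most $32\,\E\Delta^\circ(\one_I)^2\lesssim|I|/n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:shape} and \ref{thm:add}]
Choose nonrandom $m$ and $f_m$ that attain the infimum in \eqref{oracle} up to a factor $2$, and put $r^2\equiv\frac mn\log(2+\frac nm)$. Let $\bar f$ be $f_m$ truncated to $[-10B,10B]$. By Proposition \ref{prop:bdd}, $\|\bar f-f_0^*\|\le\|f_m-f_0^*\|$. Also, $\bar f$ is constant (resp.\ affine) on each member of a fixed partition into $k=3m$ intervals. Put
\[
d\equiv\hat f_n-f_0^*,\qquad e\equiv\bar f-f_0^*,\qquad g\equiv\hat f_n-\bar f=d-e.
\]
Then $g$ is monotone (resp.\ convex) on each of these intervals.

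Let $W\equiv Y-f_0^*(X)-\hat h_n(Z)$. The function $\hat f_n$ is an empirical projection of $Y-\hat h_n(Z)$ on the convex set $\cF$, which contains $f_0^*$. Hence $\Prob_n[(W-d)d]\ge0$. Since $f_0^*$ is the projection of $f_0$ and $\hat h_n$ is centered, $P(Wd)=P[(f_0-f_0^*)d]\le0$. Together these give
\[
\Prob_nd^2\le(\Prob_n-P)(Wd)\le\Delta(g)+\Delta(e).
\]
Since $g^2\le2d^2+2e^2$, it follows that
\begin{align}\label{basic}
\|g\|^2\le\Prob_ng^2+\Delta(g^2)\le2\Delta(g)+\Delta(g^2)+2\Delta(e)+2\Prob_ne^2.
\end{align}
By Proposition \ref{prop:bdd}, the moment bounds in Proposition \ref{prop:dev} and Lemma \ref{lem:moment}, and Markov's inequality, there is $C=C(\delta,\sigma,B,\kappa)\ge1$ such that, with probability at least $1-\delta$,
\[
\|g\|_\infty\le C,\qquad R\le Cr,\qquad\Delta(e)\le Cr\|e\|,\qquad\Prob_ne^2\le C\|e\|^2.
\]
On this event, \eqref{basic} and Proposition \ref{prop:dev} give
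\[
\|g\|^2\le C'\big(r\|g\|+r^2+\|e\|^2\big)
\]
with $C'=C'(\delta,\sigma,B,\kappa)$. So $\|g\|^2$, and with it $\|d\|^2\le2\|g\|^2+2\|e\|^2$, is at most a constant times $r^2+\|e\|^2$.
\end{proof}

\section{Proofs of technical results}\label{sec:tech}

\subsection{The minimum of a convex function}

\begin{lemma}\label{lem:min}
If $g$ is convex and square integrable on an open interval $I\subset(0,1)$, then $|\inf_Ig|\,|I|^{1/2}\le4\|g\one_I\|$.
\end{lemma}

\begin{proof}
This is clear if $g\ge0$. If $g(z)<0$, convexity gives $|g(z)|\le g(x)-2g(\frac{x+z}2)$ for all $x\in I$. Taking $L_2(I)$ norms in $x$ yields $|g(z)|\,|I|^{1/2}\le(1+2\sqrt2)\|g\one_I\|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dev}}\label{sec:dev}

\begin{proof}
Almost surely no $X_i$ is an endpoint of the partition, so we may take its intervals open. Fix one of them, $I$, with left endpoint $a$. Functions on $I$ are extended by zero.

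\textbf{(Monotone functions of constant sign.)} Let $t_j\equiv2^j/n$ for $0\le j\le j_*$, where $j_*$ is the least $j\ge0$ with $t_j\ge|I|$. Let $M_j$ be the supremum of $\Delta(\one_A)$ over the subintervals $A$ of $I\cap(a,a+t_j]$. By Lemma \ref{lem:moment},
\begin{align}\label{sumM}
\E\sum_{j=0}^{j_*}\frac{M_j^2}{t_j}\lesssim\frac{j_*+1}n\lesssim\frac{\log(2+n|I|)}n.
\end{align}
Let $u\ge0$ be bounded and nonincreasing on $I$. Put $u_0\equiv\|u\|_\infty$, and $u_j\equiv u(a+t_j/2)$ for $1\le j\le j_*$. For $0<s<u_0$, the level set $\{u>s\}$ is an interval with left endpoint $a$. If $j$ is least such that its length is at most $t_j$, then $\Delta(\one_{\{u>s\}})\le M_j$ and $s<u_j$. Since $u=\int_0^{u_0}\one_{\{u>s\}}\,ds$, we obtain
\[
\Delta(u)\le\sum_jM_ju_j\le\Big(\sum_j\frac{M_j^2}{t_j}\Big)^{1/2}\Big(\sum_jt_ju_j^2\Big)^{1/2}.
\]
For $j\ge1$ we have $u\ge u_j$ on $(a+t_j/4,a+t_j/2]$, and these intervals are disjoint. Hence $\sum_jt_ju_j^2\le4\|u\|^2+\|u\|_\infty^2/n$.

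Let $R_I^2$ be $\sum_jM_j^2/t_j$ plus its mirror image, built from the right endpoint of $I$. We have shown that
\begin{align}\label{mono}
\Delta(u)\le R_I\big(2\|u\|+\|u\|_\infty/\sqrt n\big)
\end{align}
for every bounded $u$ that is monotone and of constant sign on $I$.

\textbf{(Splitting.)} Let $|g|\le b$. If $g$ is monotone on $I$, put $\mu=0$, $u=\min(g,0)$ and $v=\max(g,0)$. If $g$ is convex on $I$, it is nonincreasing up to some point $z$ of the closure of $I$ and nondecreasing afterwards. In that case put
\[
\mu=\inf_Ig,\qquad u=(g-\mu)\one_{\{x\le z\}},\qquad v=(g-\mu)\one_{\{x>z\}}.
\]
In both cases $uv=0$, so on $I$,
\[
g=\mu+u+v,\qquad g^2=\mu^2+u^2+v^2+2\mu u+2\mu v.
\]
All eight summands are monotone and of constant sign on $I$. By Lemma \ref{lem:min}, each of $\mu,u,v$ has $L_2(I)$ norm at most $5\|g\one_I\|$. Each is also bounded by $2b$. So \eqref{mono} gives
\[
\Delta(g\one_I)+\Delta(g^2\one_I)\lesssim bR_I\big(\|g\one_I\|+b/\sqrt n\big).
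\]

\textbf{(Summation.)} Sum over the $k$ intervals and apply the Cauchy--Schwarz inequality. This proves the stated bound with $R^2\equiv\sum_IR_I^2$. By \eqref{sumM} and the concavity of the logarithm, $\E R^2\lesssim\frac kn\log(2+\frac nk)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bdd}}
One deterministic lemma handles both $f_0^*$ and $\hat f_n$. Let $Q$ be either the uniform law or the empirical law of the ordered covariates $X_{(1)}<\dots<X_{(n)}$. In the first case put $\rho\equiv1/2$. In the second put $X_{(n+1)}\equiv1$ and
\[
\rho\equiv\min_{2\le k\le n+1}\frac1{k-1}\sum_{i<k}\Big(1-\frac{X_{(i)}}{X_{(k)}}\Big).
\]

\begin{lemma}\label{lem:trim}
Let $y\in L_2(Q)$, and let $f$ minimize $Q(y-f)^2$ over $\cF$, with $f$ canonical if $Q$ is empirical. Suppose that $Q(|y|\one_A)\le\Lambda Q(A)$ for every interval $A$ with an endpoint at $0$ or $1$.
\begin{enumerate}
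\item In the isotonic model, $\|f\|_\infty\le\Lambda$.
\item In the convex model, if $f\ge-L$ with $L\ge0$, then $f(0+)\le(\Lambda+L)/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\tilde f\in\cF\cap L_2(Q)$ and that $w\equiv f-\tilde f$ is nonnegative and monotone. Integrating over the level sets of $w$ gives $Q(wy)\le\Lambda Qw$. By optimality,
\[
0\ge Q(y-f)^2-Q(y-\tilde f)^2=Qw^2+2Q(w\tilde f)-2Q(wy).
\]
Therefore
\begin{align}\label{test}
Q(w\tilde f)\ge\Lambda Qw\quad\text{implies}\quad w=0\ \ Q\text{-a.e.}
\end{align}

(1) Take $\tilde f=\min(f,\Lambda)$ in \eqref{test}. Then $f\le\Lambda$ holds $Q$-a.e., and hence everywhere, by monotonicity or by the canonical form. The lower bound follows by symmetry.

(2) Put $H\equiv(\Lambda+L)/\rho$ and suppose that $f(0+)>H$. Set $f(1)\equiv f(1-)$, possibly $+\infty$. The ratio $(f(x)-H)/x$ tends to $\infty$ as $x\downarrow0$, so it has a smallest minimizer $t\in(0,1]$. The line $\ell$ through $(0,H)$ and $(t,f(t))$ lies below $f$, strictly so on $(0,t)$.

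Let $\tilde f$ equal $\ell$ on $(0,t)$ and $f$ elsewhere. Then $\tilde f$ is convex. The function $w=f-\tilde f$ is convex and positive on $(0,t)$ and tends to $0$ at $t$, so it is nonincreasing.

If $Q$ is empirical, then $t$ is a kink of $f$ or equals $1$, so $t=X_{(k)}$ with $2\le k\le n+1$. For either $Q$, it follows that $Q((0,t))>0$ and that the $Q$-average of $1-x/t$ over $(0,t)$ is at least $\rho$. On $(0,t)$ we have $\tilde f(x)\ge H(1-x/t)-L$. Two nonincreasing functions have nonnegative covariance under $Q$ conditioned on $(0,t)$, so
\[
Q(w\tilde f)\ge(H\rho-L)\,Qw=\Lambda Qw.
\]
By \eqref{test}, this contradicts $w>0$ on $(0,t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bdd}]
A convex $f$ satisfies $f\le\max(f(0+),f(1-))$, and Lemma \ref{lem:trim}(2) has a mirror image for $f(1-)$. Recall also that projection on a convex cone does not increase the norm.

For $f_0^*$, take $y=f_0$ and $\Lambda=B$. In the convex model $\|f_0^*\|\le B$, so Lemma \ref{lem:min} allows $L=4B$. Lemma \ref{lem:trim} now gives $\|f_0^*\|_\infty\le10B$.

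For $\hat f_n$, take $y(X_i)=Y_i-\hat h_n(Z_i)$, so that $|y(X_i)|\le V_i\equiv|\xi_i|+3B$. It suffices to bound $\Lambda$, $1/\rho$ and $L$ in probability, uniformly in $n$ and in terms of $\sigma$ and $B$ only.

(i) The $V_i$ remain i.i.d.\ when listed in increasing or decreasing order of $X_i$. Take for $\Lambda$ the largest running average in these two lists. Running averages form a reverse martingale, so Doob's inequality gives $\Prob(\Lambda>s)\le2(\sigma+3B)/s$.

(ii) The vector $(X_{(i)})_{i\le n+1}$ has the law of $(\Gamma_i/\Gamma_{n+1})_{i\le n+1}$, where the $\Gamma_i$ are partial sums of i.i.d.\ standard exponentials. So $\rho$ is stochastically at least
\[
\inf_{k\ge2}\frac1{k-1}\sum_{i<k}\Big(1-\frac{\Gamma_i}{\Gamma_k}\Big),
\]
which does not involve $n$. This infimum is almost surely positive, because its terms are positive and tend to $1/2$ by the strong law.

(iii) In the convex model, $\Prob_n\hat f_n^2\le\omega^2\equiv n^{-1}\sum_iV_i^2$, and $\E\omega^2\le(\sigma+3B)^2$. With probability tending to one, each of $(0,\frac15)$, $(\frac25,\frac35)$ and $(\frac45,1)$ contains at least $n/10$ covariates. These intervals then contain points $x_1,x_2,x_3$, respectively, at which $|\hat f_n|\le4\omega$. To the right of $x_2$, $\hat f_n$ lies above its secant through $x_1,x_2$. To the left of $x_2$, it lies above its secant through $x_2,x_3$. Both slopes are at most $40\omega$ in absolute value, so we can take $L=44\omega$.

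This covers all $n\ge n_0(\delta)$. For the finitely many smaller $n$, use $|\hat f_n(X_i)|\le\sqrt n\,\omega$. It allows $L=3\sqrt n\,\omega/s_n$, where $s_n$ is the smallest gap between covariates and is almost surely positive.
\end{proof}

\end{document}
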